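\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{headcor}[headthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[The Irregularity of $\eps$-klt Del Pezzo Surfaces]{The Optimal Bound for the Irregularity of $\eps$-klt Del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

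\subjclass[2020]{Primary 14J45, 14G17; Secondary 14E30, 14D06.}
\keywords{del Pezzo surfaces, imperfect fields, irregularity, wild conic bundles, Clifford algebras, quotients by derivations.}

\begin{abstract}
For every field of positive characteristic and finite $p$-degree, and every $0<\eps<1$, we determine the largest irregularity of an $\eps$-klt del Pezzo surface. No geometric integrality is assumed. For geometrically integral surfaces, where Bhutani and Das proved the bound $1+1/\eps$, we determine all possible irregularities over an arbitrary imperfect field.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Alexeev \cite{Alexeev}, the $\eps$-klt del Pezzo surfaces over an algebraically closed field form a bounded family. Generic fibres of Mori fibre spaces lead to the same problem over imperfect fields. There one must also control the irregularity $q(X):=h^1(X,\OO_X)$, which is zero over a perfect field. Bernasconi--Tanaka proved that it vanishes in characteristic $p\geq7$ \cite{BT}. Examples with $q(X)=1$ were found by Schr\"oer \cite{Schroer} and Maddock \cite{Maddock} for $p=2$, and by Tanaka \cite{TanakaPath} for $p=2,3$.

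Following work of Bernasconi--Martin \cite{BM}, Bhutani--Das proved that
\[
q(X)\leq 1+\frac1\eps
\]
for geometrically integral $\eps$-klt del Pezzo surfaces in characteristics $2$, $3$ and $5$ \cite[Theorem~A]{BD}. Without geometric integrality a bound has to involve the ground field: Tanaka constructed regular del Pezzo surfaces of arbitrarily large irregularity when $p\in\{2,3\}$ and $[k:k^p]=\infty$, and gave a structure theorem for the regular del Pezzo surfaces with $q(X)>0$ \cite{TanakaUnb}. Bhutani--Tanaka--Waldron then proved boundedness for fixed $\eps$ and $p$-degree. Their argument bounds $q(X)$ by an unspecified constant depending on these two data \cite[Proposition~5.2]{BTW}.

We find the optimal bounds in both settings. Fix $0<\eps<1$, and let
\[
N:=\text{the largest integer strictly smaller than }2/\eps .
\]
Thus $N\geq2$. A del Pezzo surface over $k$ is always required to satisfy $H^0(X,\OO_X)=k$.

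\begin{headthm}\label{thm:A}
Let $k$ be an imperfect field of characteristic $p$, and let $X$ be a geometrically integral $\eps$-klt del Pezzo surface over $k$. Then
\[
q(X)\leq
\begin{cases}
\max\bigl\{1,\lfloor (N-1)/3\rfloor\bigr\}&\text{if }p=2,\\
1&\text{if }p=3\text{ and }N\geq3,\\
0&\text{otherwise.}
\end{cases}
\]
Every non-negative integer satisfying this bound is the irregularity of such a surface over $k$.
\end{headthm}

In particular, $q(X)\geq2$ forces $p=2$ and $q(X)<\frac{2}{3\eps}-\frac13$. On the other hand, over each imperfect field of characteristic $2$ there are geometrically integral klt del Pezzo surfaces of every irregularity, so the dependence on $\eps$ cannot be removed.

For the general case, let $\mu(X)$ be the multiplicity of $X_{\bar k}$ at its generic point, and put
\[
\delta(X):=\min\bigl\{[k:k^p],\ p\,\mu(X)\bigr\}.
\]
This is a finite power of $p$, and $\delta(X)\leq p$ exactly when $X$ is geometrically integral (Lemma~\ref{lem:constants}). The next theorem therefore covers all remaining surfaces.

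\begin{headthm}\label{thm:B}
Let $X$ be an $\eps$-klt del Pezzo surface over a field $k$ of characteristic $p>0$, with $\delta:=\delta(X)\geq p^2$. Then
\[
q(X)\leq
\begin{cases}
1+\frac{\delta}{4}\max\{1,N-3\}&\text{if }p=2,\\
1+\frac{\delta}{9}&\text{if }p=3,\\
0&\text{if }p\geq5.
\end{cases}
\]
For $p\in\{2,3\}$, equality is attained for every $k$, every $\eps$, and every finite power $\delta$ of $p$ with $p^2\leq\delta\leq[k:k^p]$.
\end{headthm}

We prove the upper bounds more generally for $\eps$-klt pairs $(X,\Delta)$ with $-(K_X+\Delta)$ nef and big. All statements and proofs remain valid for $\eps$-lc singularities, $0<\eps\leq1$, if one takes $N=\lfloor2/\eps\rfloor$.

\medskip
\noindent\textbf{Strategy of the proof.}
As in \cite{BT,BM,BD}, we replace $X$ by a regular Mori fibre space $Z\to B$. When $B$ is a point, we follow the method of \cite{TanakaUnb} and keep track of the fields of constants. When $B$ is a curve, $q(X)$ is its genus $g$, and the main case is that of a wild conic bundle in characteristic $2$. We attach to it a rank four subsheaf $\mathcal A\subset\OO_B^{1/2}$, a concrete model of its even Clifford algebra, with
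\[
\chi(\mathcal A)=K_Z^2+4(g-1).
\]
The global sections of $\mathcal A$ are constants in a quadratic extension of $K(Z)$, whence $\chi(\mathcal A)\leq\delta$. This inequality needs no geometric integrality. The same sheaf gives a short proof of the inequality $K_Z^2\leq6-6g$ of Bhutani--Das in the geometrically integral case. We combine these inequalities with divisibility constraints coming from the negative curve on $Z$. For sharpness, we construct surfaces attaining both inequalities as quotients of ruled surfaces by explicit derivations.

\begin{headcor}\label{cor:C}
Let $[k:k^p]=p^r$ with $1\leq r<\infty$. The largest irregularity of an $\eps$-klt del Pezzo surface over $k$ is
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&p=2&p=3&p\geq5\\ \hline
r=1&\max\{1,\lfloor (N-1)/3\rfloor\}&\min\{1,N-2\}&0\\
r\geq2&1+2^{r-2}\max\{1,N-3\}&1+3^{r-2}&0
\end{array}
\]
\end{headcor}

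\section{Preliminaries}

\subsection{Notation and conventions}

The field $k$ has characteristic $p>0$. Curves and surfaces are integral. Euler characteristics, degrees and intersection numbers are taken over $k$ unless stated otherwise. A \emph{del Pezzo surface} is a normal projective surface $X$ with $H^0(X,\OO_X)=k$ and $-K_X$ an ample $\mathbb Q$-Cartier divisor. A pair $(X,\Delta)$, with $\Delta\geq0$, is \emph{$\eps$-klt} if all its log discrepancies exceed $\eps$. Since klt surface singularities are rational, birational projective klt surfaces have the same irregularity \cite[Proposition~2.6]{BM}. If $Z$ is a regular projective surface with $H^0(Z,\OO_Z)=k$ and $-K_Z$ big, then $H^2(Z,\OO_Z)=0$, and so $q(Z)=1-\chi(\OO_Z)$.

\subsection{Fields of constants}

Let $X$ be a normal projective surface with $H^0(X,\OO_X)=k$. Then $k$ is algebraically closed in $K(X)$, the ring $K(X)\otimes_k\bar k$ is local, and $\mu(X)$ is its length. In particular, $\mu$ and $\delta$ are birational invariants.

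\begin{lemma}\label{lem:constants}
Let $X$ be as above, put $K:=K(X)$, and let $k'/k$ be finite and purely inseparable.
\begin{enumerate}
\item We have $[k':k]\leq\mu(X)[Kk':K]$, with equality if $Kk'/k'$ is separable. Moreover, $\mu(X)$ is a power of $p$.
\item If $[Kk':K]\leq p$, then $[k':k]\leq\delta(X)$.
\item $X$ is geometrically integral if and only if $\delta(X)\leq p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Artin local ring $K\otimes_kk'$ has residue field $Kk'$. Tensoring a composition series with $\bar k$ over $k'$ gives
\[
\mu(X)=\frac{[k':k]}{[Kk':K]}\cdot\length(Kk'\otimes_{k'}\bar k).
\]
The last factor is $1$ if $Kk'/k'$ is separable, which is the case for $k'$ large enough. This proves (1). In (2) we have $k'^p\subset K\cap\bar k=k$, so $[k':k]\leq[k:k^p]$; the other inequality follows from (1).

For (3), the only point is that $[k:k^p]=p$ implies $\mu(X)=1$. In that case $k^{1/p}=k(a^{1/p})$ for some $a\in k$, and $a\notin K^p$. Hence $K\otimes_kk^{1/p}$ is a field, and $K/k$ is separable by MacLane's criterion.
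\end{proof}

\subsection{Purely inseparable covers}

We recall a construction of Ekedahl \cite{Ekedahl}; see also \cite[Proposition~1.1.2]{Maddock} and \cite[\S2.2]{TanakaUnb}. Let $S$ be a normal Gorenstein projective surface, and let $L$ be a line bundle with local generators $e_i=g_{ij}e_j$. We use additive notation for line bundles. An \emph{$L$-cover} is a finite morphism $\psi:T\to S$ from an integral surface, given locally by
\[
\OO_T=\OO_S[\xi_i]/(\xi_i^p-c_i),\qquad c_i\in\OO_S,\qquad \xi_i-g_{ij}\xi_j\in\OO_S.
\]
Then $T$ is a Cartier divisor in an affine line bundle over $S$, hence Gorenstein. Adjunction and the filtration by the degree in $\xi_i$ give
\begin{equation}\label{eq:cover}
\Omega^1_{T/S}\simeq\psi^*L,\qquad
K_T\sim\psi^*\bigl(K_S-(p-1)L\bigr),\qquad
\chi(T,\psi^*M)=\sum_{j=0}^{p-1}\chi(S,M+jL)
\end{equation}
for every line bundle $M$ on $S$.

\begin{lemma}\label{lem:cover}
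If $A$ is an ample line bundle on $S$ and $H^1(S,-A)\neq0$, then $S$ has a $bA$-cover for some integer $b\geq1$.
\end{lemma}

\begin{proof}
By Serre duality and Serre vanishing there is a largest $b\geq1$ with $H^1(S,-bA)\neq0$. A nonzero class in this group is killed by Frobenius. A cocycle representing it gives the gluing of the $\xi_i$, and a cochain bounding its $p$-th power gives the $c_i$. If one $c_i$ were a $p$-th power in $K(S)$, then by normality all of them would be $p$-th powers of regular functions, and the class would vanish. Thus $T$ is integral.
\end{proof}

\begin{lemma}\label{lem:plane}
Let $p\in\{2,3\}$, let $Z$ be a regular projective surface, and let $\psi:\PP^2_{k'}\to Z$ be a finite $k$-morphism of degree $p$ with $\psi^*\omega_Z\simeq\OO(-1)$. If $p=3$, assume that $\psi$ is an $L$-cover for some $L$. Then $\chi(\OO_Z)=-[k':k]/p^2$.
\end{lemma}

\begin{proof}
Put $d:=[k':k]$, so that $K_Z^2=d/p$. If $p=3$, then $L\equiv-K_Z$ by \eqref{eq:cover}, and Riemann--Roch gives $d=3\chi(\OO_Z)+4K_Z^2$. If $p=2$, then $\psi$ is flat and $L:=\psi_*\OO/\OO_Z$ is a line bundle. The relative dualising sheaf is $\psi^*(-L)$, so $L\equiv-2K_Z$ and $d=2\chi(\OO_Z)+3K_Z^2$. Both equations give the assertion.
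\end{proof}

\section{Reduction to Mori Fibre Spaces}\label{sec:reduction}

\subsection{MMP reduction}\label{subsec:mmp}

Let $(X,\Delta)$ be a projective $\eps$-klt surface pair with $H^0(X,\OO_X)=k$ and $-(K_X+\Delta)$ nef and big. Passing to the separable closure of $k$ preserves these hypotheses, as well as $q(X)$, $\mu(X)$ and $[k:k^p]$. \emph{In Sections~\ref{sec:reduction}--\ref{sec:upper} we therefore assume that $k$ is separably closed.}

Let $f:Y\to X$ be the minimal resolution, and write $K_Y+\Delta_Y=f^*(K_X+\Delta)$, so that $\Delta_Y\geq0$. A $K_Y$-MMP \cite[Theorem~1.1]{TanakaMMP} ends with a regular surface $Z$ and a Mori fibre space $\pi:Z\to B$. The push-forward $\Delta_Z$ of $\Delta_Y$ has coefficients in $[0,1-\eps)$, and $-(K_Z+\Delta_Z)$ is nef and big. We have $q(Z)=q(X)$, and we put $\delta:=\delta(Z)=\delta(X)$.

\subsection{Regular del Pezzo surfaces}

If $\dim B=0$, then $-K_Z$ is ample. The case division below is that of Tanaka's structure theorem \cite{TanakaUnb}. We give the argument because we need the resulting bound in terms of $\delta$.

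\begin{lemma}\label{lem:index}
Let $T$ be a Gorenstein projective surface with $-K_T\sim iH$, where $H$ is an ample Cartier divisor. Assume that $i\geq3$, or that $i=2$ and $T$ is not normal. Then the normalisation of $T$ is $\PP^2_{k'}$ for a finite extension $k'/k$, and $H$ pulls back to $\OO(1)$. If $i\geq3$, then $i=3$ and $T$ is normal.
\end{lemma}

\begin{proof}
Let $T'$ be the normalisation, $k':=H^0(T',\OO_{T'})$, and $W$ the normalisation of $(T'\times_{k'}\bar k)_{\mathrm{red}}$. By \cite[Theorem~4.2]{TanakaBC}, the pullback of $K_{T'}$ is linearly equivalent to $K_W+C_2$, where $C_2$ is an effective Weil divisor that is nonzero unless $T'$ is geometrically normal over $k'$. Writing $C_1$ for the pullback of the conductor of $T'\to T$, and $H$ for all pullbacks of $H$, we get
\[
-(K_W+2H)\sim(i-2)H+C_1+C_2 .
\]
By hypothesis the right hand side has positive degree against $H$. Hence $K_{\widetilde W}+2H$ is not nef on the minimal resolution $\widetilde W$ of $W$, and by the cone theorem it is negative on a $K_{\widetilde W}$-negative extremal ray. A $(-1)$-curve or a fibre of a ruling in this ray would have $H$-degree zero, contradicting minimality or bigness. Thus $W\simeq\PP^2_{\bar k}$, $H$ is a line, and $(i-2)+\deg C_1+\deg C_2=1$. It follows that $C_2=0$, and that $i=3$ and $C_1=0$ if $i\geq3$. So $T'$ is a Severi--Brauer surface over the separably closed field $k'$.
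\end{proof}

\begin{proposition}\label{prop:regular}
Assume that $-K_Z$ is ample and $q(Z)>0$. Then $p\in\{2,3\}$ and $q(Z)\leq1+\delta/p^2$. If $p=3$, then $\delta\geq9$.
\end{proposition}

\begin{proof}
Put $\chi:=\chi(\OO_Z)$. By duality $H^1(Z,K_Z)\neq0$, so there is a $(-bK_Z)$-cover $\psi:T\to Z$. With $H:=-\psi^*K_Z$ we have $-K_T\sim(1+(p-1)b)H$. By Lemma~\ref{lem:index}, $(p,b)$ is $(3,1)$, $(2,2)$ or $(2,1)$.

In the first two cases, and in the third if $T$ is not normal, Lemma~\ref{lem:plane} applies to the normalisation $\PP^2_{k'}$ of $T$. It gives $-\chi=[k':k]/p^2$, and $[k':k]\leq\delta$ by Lemma~\ref{lem:constants}(2). As $\chi$ is an integer, also $\delta\geq p^2$.

It remains to treat $(p,b)=(2,1)$ with $T$ normal, and we may assume $\chi<0$. By \eqref{eq:cover}, $\chi(T,-H)=2\chi<0$, so $H^1(T,-H)\neq0$. Lemmas~\ref{lem:cover} and~\ref{lem:index} yield an $H$-cover $T_2=\PP^2_{k'}\to T$ on which $H$ becomes $\OO(1)$. Thus $d:=[k':k]=4K_Z^2$, and
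\[
0=\chi(T_2,\OO(-1))=\chi(T,-H)+\chi(\OO_T)=4\chi+K_Z^2 .
\]
Hence $-\chi=d/16$. Write $\xi_i^2=c_i$ for the local equations of $T_2$ over $T$. The forms $dc_i$ define a map $\OO_T(2H)\to\Omega^1_{T/Z}\simeq\OO_T(H)$, which is zero because $H$ is ample. So $c_i\in K(Z)$, whence $K(T_2)^2\subset K(Z)$ and $k'^2\subset k$. This gives $d\leq[k:k^2]$, while $d\leq4\mu(Z)$ by Lemma~\ref{lem:constants}(1). Therefore $d\leq2\delta$ and $-\chi\leq\delta/8$.
\end{proof}

\subsection{Mori fibre spaces over curves}

Let $\dim B=1$, and put $g:=h^1(B,\OO_B)$. The curve $B$ is regular with $H^0(B,\OO_B)=k$, and all fibres of $\pi$ are integral plane conics \cite[Proposition~2.18]{BT}. Hence $R^1\pi_*\OO_Z=0$ and $q(Z)=g$. The following lemma collects numerical facts in the spirit of \cite[Proposition~4.7]{BT} and \cite[Lemma~5.5]{BM}.

\begin{lemma}\label{lem:gamma}
Assume $g\geq1$, and let $\Gamma\subset Z$ be a curve with $K_Z\cdot\Gamma>0$. Put
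\[
k_\Gamma:=H^0(\Gamma,\OO_\Gamma),\qquad d:=[k_\Gamma:k],\qquad m:=[K(\Gamma):K(B)].
\]
Then $K(\Gamma)/K(B)$ is inseparable, and there are integers $3\leq n\leq N$ and $c\geq0$ such that
\[
(m-2)(n-2)<4,\qquad
m(2g-2)=cd,\qquad
-K_Z^2=\frac{4d}{m}\Bigl(n-2-\frac nm\Bigr).
\]
\end{lemma}

\begin{proof}
The curve $\Gamma$ is horizontal, since $-K_Z$ is $\pi$-ample. Let $\beta$ be its coefficient in $\Delta_Z$. Then $(K_Z+\beta\Gamma)\cdot\Gamma\leq0$, so $\Gamma^2<0$ and $\deg\omega_\Gamma<0$. Thus $H^1(\Gamma,\OO_\Gamma)=0$ and $\deg\omega_\Gamma=-2d$. Degrees of line bundles on $\Gamma$ are divisible by $d$, so we may define integers $n$ and $c\geq0$ by $\Gamma^2=-nd$ and $\pi^*K_B\cdot\Gamma=m(2g-2)=cd$.

Now $K_Z\cdot\Gamma=(n-2)d$, which gives $n\geq3$ and $1-2/n\leq\beta<1-\eps$. Hence $n\leq N$. The big divisor $-(K_Z+\Delta_Z)$ has positive degree on the generic fibre, so $(1-2/n)m\leq\beta m<2$. This is the inequality $(m-2)(n-2)<4$. The divisor $mK_Z+2\Gamma$ is numerically a multiple of a fibre, and expanding $(mK_Z+2\Gamma)^2=0$ gives the formula for $K_Z^2$. Finally, if $K(\Gamma)/K(B)$ were separable, the trace would be a nonzero section of the line bundle $\omega_{\Gamma/B}$, which has degree $-(c+2)d<0$.
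\end{proof}

\section{The Canonical Degree of a Conic Bundle}\label{sec:conic}

We keep the conic bundle $\pi:Z\to B$, and compare $K_Z^2$ with $g$.

\subsection{The relative equation and smooth generic fibres}

This subsection follows \cite[Section~4]{BD}. The sheaf $E:=\pi_*\omega_{Z/B}^{-1}$ is locally free of rank $3$, and $\omega_{Z/B}^{-1}$ embeds $Z$ in $\PP_B(E)$ \cite[Proposition~2.7]{TanakaDisc}. By adjunction, the equation of $Z$ is a quadratic form
\[
\varphi:E^\vee\longrightarrow(\det E)^{-1}.
\]
If $H$ is the tautological class, then $K_{Z/B}^2=H^2\cdot(2H-\det E)=\deg E$, and therefore
\begin{equation}\label{eq:degE}
K_Z^2=\deg E+8(1-g).
\end{equation}

\begin{proposition}\label{prop:tame}
If the generic fibre of $\pi$ is smooth, then $8(g-1)\leq-K_Z^2$. If $p$ is odd, then $\pi$ is smooth and equality holds.
\end{proposition}

\begin{proof}
The discriminant of $\varphi$ is a section of $(\det E)^{-1}$ that vanishes exactly at the points with non-smooth fibre; see \cite[Section~3]{TanakaDisc} and \cite[Lemma~4.2]{BD}. So $\deg E\leq0$ if the generic fibre is smooth, and $\deg E=0$ if $\pi$ is smooth. For odd $p$, an integral conic over a separably closed field is smooth, and this applies to all closed fibres.
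\end{proof}

\subsection{Wild conic bundles}

We call $\pi$ \emph{wild} if its generic fibre is not smooth. Then $p=2$. The first part of the next lemma is well known.

\begin{lemma}\label{lem:wildconic}
Let $C$ be a regular non-smooth plane conic over a field $K$ of characteristic $2$.
\begin{enumerate}
\item In any coordinates, the equation of $C$ is $u_0x_0^2+u_1x_1^2+u_2x_2^2$, where the $u_i$ are nonzero and $[K^2(u_1/u_0,u_2/u_0):K^2]=4$.
\item No point of $C$ has residue field $K(\theta)$ with $\theta^4\in K$ and $\theta^2\notin K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Regular rational points are smooth. If the polar form were nonzero, its radical would be a rational point of the plane and the only possible non-smooth point of $C$, a contradiction. So the equation is diagonal and $C$ is nowhere smooth. Hence $C(K)=\emptyset$, which means that $u_0,u_1,u_2$ are linearly independent over $K^2$. The degree in question divides $4$ and is at least $3$.

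(2) Suppose that $(x_0:x_1:x_2)$ is such a point, and scale so that $u_0=1$. By (1), $du_1$ and $du_2$ are linearly independent in $\Omega^1_{K/\mathbb F_2}$. Thus there is a derivation $\partial$ of $K$ with $\partial(\theta^4)=0$ and $(\partial u_1,\partial u_2)\neq(0,0)$. It extends to $K(\theta)$, so
\[
x_0^2+u_1x_1^2+u_2x_2^2=0,\qquad(\partial u_1)x_1^2+(\partial u_2)x_2^2=0 .
\]
These are independent linear equations over $K$ for $(x_0^2:x_1^2:x_2^2)$. The ratios of the $x_i$ generate $K(\theta)$ and have their squares in $K$, contradicting $\theta^2\notin K$.
\end{proof}

Part (2) below is \cite[Theorem~6.3]{BD}, with a different proof. The sheaf $\mathcal A$ in the proof is the even Clifford algebra of $\varphi$ in the sense of \cite{BK}, but we only use its explicit description.

\begin{theorem}\label{thm:wild}
Assume that $\pi$ is wild.
\begin{enumerate}
\item We have $4(g-1)\leq\delta-K_Z^2$.
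\item If $Z$ is geometrically integral, then $6(g-1)\leq-K_Z^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $K:=K(B)$ and $l:=k^{1/2}$. Let $\mathcal R:=\OO_B^{1/2}\subset K^{1/2}$ be the sheaf of square roots of regular functions, so that $H^0(B,\mathcal R)=l$. By Lemma~\ref{lem:wildconic}(1), $\varphi$ is additive. For local sections $v,v'$ of $E^\vee$ and $\lambda$ of $\det E$, the element
\[
\sqrt{\bigl(\lambda\varphi(v)\bigr)\bigl(\lambda\varphi(v')\bigr)}\in\mathcal R
\]
is therefore $\OO_B$-linear in each of $v$, $v'$ and $\lambda$. It lies in $\OO_B$ when $v=v'$. We obtain an $\OO_B$-linear map
\[
E\simeq{\textstyle\bigwedge^2}E^\vee\otimes\det E\longrightarrow\mathcal R/\OO_B .
\]
Let $\mathcal A\subset\mathcal R$ be the preimage of its image. In the notation of Lemma~\ref{lem:wildconic}, the generic stalk of $\mathcal A$ is spanned by $1,\sqrt{u_0u_1},\sqrt{u_0u_2},\sqrt{u_1u_2}$. It is thus the field
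\[
M:=K\bigl(\sqrt{u_1/u_0},\sqrt{u_2/u_0}\bigr),
\]
of degree $4$ over $K$. So the map from $E$ is generically injective, hence injective, and $\mathcal A$ is an extension of $E$ by $\OO_B$. Riemann--Roch and \eqref{eq:degE} give
\begin{equation}\label{eq:chiA}
\chi(\mathcal A)=\deg E+4(1-g)=K_Z^2+4(g-1).
\end{equation}

(1) The space $H^0(B,\mathcal A)$ lies in the field $k':=M\cap l$, which is finite over $k$. At the generic point of $Z$ we have $x_0+\sqrt{u_1/u_0}\,x_1+\sqrt{u_2/u_0}\,x_2=0$. Hence $K(Z)M=K(Z)(\sqrt{u_1/u_0})$, and $[K(Z)k':K(Z)]\leq2$. By Lemma~\ref{lem:constants}(2),
\[
\chi(\mathcal A)\leq h^0(B,\mathcal A)\leq[k':k]\leq\delta .
\]

(2) Now $B$ is geometrically integral, so $B_l$ is integral with function field $Kl$, and $[K^{1/2}:Kl]=2$. We view $\mathcal R$ as a coherent sheaf of generic rank $2$ on $B_l$. Squaring identifies $(\mathcal R,l)$ with $(\OO_B,k)$, so $\chi_l(\mathcal R)=1-g$. Since $Z_l$ is reduced, the generic fibre of $\pi$ does not become a double line over $Kl$, that is, $M\not\subset Kl$. Hence the multiplication map
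\[
\sigma:\mathcal A\otimes_kl\longrightarrow\mathcal R
\]
is generically surjective. Its kernel $\mathcal I$ is torsion free of generic rank $2$ on $B_l$. The generic stalk $I$ of $\mathcal I$ is therefore a simple module over the local ring $M\otimes_kl$, whose residue field is $K^{1/2}$.

Choose a $2$-basis of $l$ over $k$, and let its partial derivatives act on the second factor of $\mathcal A\otimes_kl$. They do not all preserve $I$. Indeed, expand a nonzero element of $I$ in square-free monomials in the basis, and differentiate with respect to the variables of a monomial of maximal degree. The result is a nonzero element of $M\otimes1$, which cannot lie in $I$.

Choose a partial derivative $\partial$ with $\partial I\not\subset I$. By the Leibniz rule, $\sigma\circ\partial:\mathcal I\to\mathcal R$ is $\OO_{B_l}$-linear, and on generic stalks it is a nonzero $(M\otimes_kl)$-linear map between simple modules. So it is injective with cokernel of finite length. Thus both the kernel and the image of $\sigma$ embed in $\mathcal R$ with finite colength, and
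\[
\chi(\mathcal A)=\chi_l(\mathcal A\otimes_kl)\leq2\chi_l(\mathcal R)=2(1-g).
\]
In both cases we conclude by \eqref{eq:chiA}.
\end{proof}

\section{Proof of the Upper Bounds}\label{sec:upper}

\begin{proof}[Proof of the inequalities in Theorems~\ref{thm:A} and~\ref{thm:B}]
We use the notation of Subsection~\ref{subsec:mmp} and assume $q(Z)\geq1$. If $\dim B=0$, then Proposition~\ref{prop:regular} gives the bound of Theorem~\ref{thm:B}. If moreover $Z$ is geometrically integral, then $\delta\leq p$, and the proposition gives $p=2$ and $q(Z)=1$. So let $\dim B=1$ and $g=q(Z)\geq1$.

Suppose first that $-K_Z$ is nef. It is also big, so $K_Z^2>0$. By Proposition~\ref{prop:tame} and Theorem~\ref{thm:wild}(2), $\pi$ is wild and $Z$ is not geometrically integral. Theorem~\ref{thm:wild}(1) gives $g<1+\delta/4$, as required. We may therefore choose $\Gamma$ as in Lemma~\ref{lem:gamma}. Note that $p$ divides $m$, and that $d$ is a power of $p$.

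\smallskip
\emph{Odd characteristic.} Proposition~\ref{prop:tame} gives $-K_Z^2=8(g-1)=4cd/m$, so
\[
c=n-2-\frac nm .
\]
Hence $m$ divides $n$, and $3\leq p\leq m\leq n$. Together with $(m-2)(n-2)<4$, this forces $p=m=n=3$. Then $c=0$, $g=1$ and $N\geq3$, which proves both theorems in this case.

\smallskip
From now on $p=2$, so either $m=2$ or $(m,n)=(4,3)$. Since $g\geq1$, Proposition~\ref{prop:tame} and Theorem~\ref{thm:wild} give
\begin{align}
4(g-1)&\leq\delta-K_Z^2&&\text{in all cases,}\label{eq:four}\\
6(g-1)&\leq-K_Z^2&&\text{if $Z$ is geometrically integral or $\pi$ is not wild.}\label{eq:six}
\end{align}

\emph{The case $m=2$.} Here $-K_Z^2=d(n-4)$. We have $[K(Z)k_\Gamma:K(Z)]\leq[K(B)k_\Gamma:K(B)]\leq2$, so $d\leq\delta$ by Lemma~\ref{lem:constants}(2). Thus \eqref{eq:four} yields
\[
4(g-1)\leq\delta+d(n-4)\leq\delta\max\{1,N-3\}.
\]
If $Z$ is geometrically integral, then $d\leq2$, and \eqref{eq:six} gives $0\leq6(g-1)\leq d(n-4)\leq2(N-4)$. This means $g\leq(N-1)/3$.

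\smallskip
\emph{The case $(m,n)=(4,3)$.} Here $-K_Z^2=d/4$ and $8(g-1)=cd$. If $c=0$, then $g=1$ and we are done. Let $c\geq1$. Then the inequality in \eqref{eq:six} fails, so $\pi$ is wild and $Z$ is not geometrically integral. It suffices to show that $cd\leq2\delta$, for then $g\leq1+\delta/4$.

Inequality \eqref{eq:four} reads $2c-1\leq4\delta/d$, and the right hand side is a power of $2$. If $c\geq2$, it follows that $2c\leq4\delta/d$, as desired. If $c=1$, we must show $d\leq2\delta$. Lemma~\ref{lem:constants}(1) gives $d\leq4\mu(Z)$, so it is enough to prove $k_\Gamma^2\subset k$. Otherwise there is $\theta\in k_\Gamma$ with $\theta^4\in k$ and $\theta^2\notin k$. Since $k$ is algebraically closed in $K(B)$, we have $\theta^2\notin K(B)$, and so $K(\Gamma)=K(B)(\theta)$. This contradicts Lemma~\ref{lem:wildconic}(2) for the generic fibre of $\pi$.
\end{proof}

\section{Sharpness over Every Imperfect Field}\label{sec:sharp}

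In this section $k$ is any imperfect field of characteristic $p\in\{2,3\}$. As in \cite{Maddock,TanakaUnb}, our examples are quotients by derivations that act nontrivially on the field of constants.

\subsection{Quotients by derivations}

Let $k\subsetneq k'\subset k^{1/p}$ be an extension of finite degree $d$. Let $Y$ be a normal Gorenstein projective surface over $k'$, geometrically integral over $k'$. \emph{Intersection numbers on $Y$ are taken over $k'$.}

\begin{definition}
A $k$-derivation $D$ of $K(Y)$ is \emph{admissible} if $D^p=0$, if $k'\cap\ker D=k$, and if there are an open cover $\{U_i\}$ of $Y$ and nonzero elements $h_i\in\ker D$ such that $D_i:=h_i^{-1}D$ preserves $\OO_{U_i}$ and sends some regular function on $U_i$ to a unit.
\end{definition}

Let $\psi:Y\to Z$ be the quotient, defined by $\OO_Z=\OO_Y\cap\ker D$. As $\OO_Z$ contains $k\OO_Y^p$, the morphism $\psi$ is a finite homeomorphism onto a normal projective surface over $k$, and $H^0(Z,\OO_Z)=k$. The $h_i$ generate an invertible subsheaf $L\subset K(Z)$. Put $L_Y:=\psi^*L$.

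Near each point there is a function $\xi$ with $D_i\xi=1$. Indeed, let $D_i\eta$ be a unit. For $p=2$ take $\xi=\eta/D_i\eta$. For $p=3$, one of $D_i^2\eta$ and $D_i^2(\eta^2)=2(D_i\eta)^2+2\eta D_i^2\eta$ is a unit at the point; after replacing $\eta$ by $\eta^2$ if necessary, take $\xi=D_i\eta/D_i^2\eta$. Since $D_i^p=0$, the elements $1,\xi,\dots,\xi^{p-1}$ form a basis of $\OO_Y$ over $\OO_Z$ \cite[Theorem~27.3]{Matsumura}.

Thus $\psi$ is flat, so $Z$ is Gorenstein, and regular at the image of each regular point. As $D\xi=h_i$, the morphism $\psi$ is an $L$-cover. Moreover $K(Z)k'=K(Y)$, so $\mu(Z)=d/p$ by Lemma~\ref{lem:constants}(1). We conclude that
\begin{equation}\label{eq:quot}
\delta(Z)=d,\qquad \psi^*K_Z\sim K_Y+(p-1)L_Y .
\end{equation}
If $p=2$ and $Z$ is regular, then \eqref{eq:cover} gives $d\,\chi_{k'}(\OO_Y)=2\chi(\OO_Z)+\frac12L\cdot(L-K_Z)$, that is,
\begin{equation}\label{eq:chi}
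\chi(\OO_Z)=\frac d8\bigl(4\chi_{k'}(\OO_Y)+K_Y\cdot L_Y\bigr).
\end{equation}

Tanaka's unbounded families \cite{TanakaUnb} are built by adjoining $p$-th roots through an explicit recursion. The next lemma shows that positive irregularity alone allows such a step.

\begin{lemma}\label{lem:extend}
Assume that $H^1(Y,\OO_Y)=0$ and $q(Z)>0$. For any $\theta\in k^{1/p}\setminus k'$, the derivation $D$ extends to an admissible derivation on $Y\times_{k'}k'(\theta)$, with the same $h_i$.
\end{lemma}

\begin{proof}
Consider the exact sequence $0\to\OO_Z\to\psi_*\OO_Y\to D(\OO_Y)\to0$. The hypotheses give a global section $P$ of the image sheaf $D(\OO_Y)$ that does not lie in $D(k')$. Since $\theta^p\in k$, we may extend $D$ by $D\theta:=P$. Locally $P=D\eta$ with $\eta$ regular, so $D_i\theta$ is regular and $D^p\theta=D^p\eta=0$. Hence the derivation $D^p$ is still zero.

Suppose that $D$ kills $\sum_{j=0}^sa_j\theta^j$, where $a_j\in k'$, $a_s\neq0$ and $1\leq s<p$. The coefficient of $\theta^s$ shows that $a_s\in k$. The coefficient of $\theta^{s-1}$ then gives $sa_sP=-Da_{s-1}$, contradicting the choice of $P$. Thus $k'(\theta)\cap\ker D=k$.
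\end{proof}

\subsection{Singular examples}

\begin{lemma}\label{lem:ruled}
Let $p=2$. Assume that $Y$ is a $\PP^1$-bundle over a regular projective curve of genus $\gamma$ over $k'$, with a section $T$ such that $T^2=-2n$, where $n\geq4$. Let $F$ be the fibre over a rational point. Let $D$ be admissible, with
\[
L_Y\equiv T+(2n-2-2\gamma)F,
\]
and assume that $T$ has local equations in $\ker D$. Then there is a del Pezzo surface $X$ over $k$ of Picard rank one, whose smallest log discrepancy is $2/n$, such that
\[
\delta(X)=d,\qquad q(X)=q(Z)=1+\frac d4(n-3-\gamma).
\]
\end{lemma}

\begin{proof}
The surface $Z$ is regular of Picard rank two. The curve $\Gamma:=\psi(T)$ satisfies $\psi^*\Gamma=T$, and it is regular because $T\to\Gamma$ is flat. We have $K_Y\equiv-2T+(2\gamma-2-2n)F$, so $\psi^*K_Z\equiv-T-4F$ and
\[
-\psi^*\Bigl(K_Z+\bigl(1-\tfrac2n\bigr)\Gamma\Bigr)\equiv\tfrac2n\,(T+2nF).
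\]
This class is nef and big, and has degree zero on $T$. Since $\Gamma^2<0$ and $(K_Z+\Gamma)\cdot\Gamma<0$, there is a contraction $f:Z\to X$ of $\Gamma$ to a normal $\mathbb Q$-factorial projective surface of Picard rank one \cite[Theorem~4.4]{TanakaMMP}. Then $f^*K_X=K_Z+(1-2/n)\Gamma$, so $-K_X$ is ample. As $Z$ and $\Gamma$ are regular, the smallest log discrepancy of $X$ is $2/n$. Finally $K_Y\cdot L_Y=6\gamma+2-2n$ and $\chi_{k'}(\OO_Y)=1-\gamma$, so \eqref{eq:chi} gives $\chi(\OO_Z)=\frac d4(3+\gamma-n)$.
\end{proof}

\begin{proposition}\label{prop:ex-integral}
Let $p=2$ and $g\geq1$. There is a geometrically integral del Pezzo surface $X$ over $k$ with $q(X)=g$ and smallest log discrepancy $2/(3g+1)$.
\end{proposition}

\begin{proof}
Choose $\alpha\in k^{1/2}\setminus k$, and put $k':=k(\alpha)$ and $n:=3g+1$. Let $C$ be the double cover of $\PP^1_{k'}$ with affine charts
\[
C_0:\ y^2=t^{2g+1}+\alpha,\qquad C_\infty:\ y'^2=t'+\alpha t'^{2g+2},
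\]
where $t'=1/t$ and $y'=y/t^{g+1}$. It is geometrically integral of arithmetic genus $g$, and smooth away from $t=0$. At $t=0$ the maximal ideal is generated by $t$, because $\alpha\notin k'^2$. So $C$ is regular. The complement of $C_0$ is a rational point $\infty$, at which $t'$ vanishes to order $2$.

Let $Y$ be obtained by gluing $C_0\times\PP^1$ and $C_\infty\times\PP^1$, with affine fibre coordinates $w$ and $w'$, along
\[
w'=t^{-n}\bigl(w+(g+1)y/t\bigr).
\]
Let $T$ be the section $w=w'=\infty$, and let $F$ be the fibre over $\infty$. In the conormal bundle of $T$ we have $1/w=t'^{\,n}\cdot(1/w')$, so $T^2=-2n$. Define a $k$-derivation of $K(Y)$ by
\[
Dt=1,\qquad Dy=w,\qquad D\alpha=t^{2g},\qquad Dw=0 .
\]
It respects the equation of $C_0$, and satisfies $D^2=0$ and $k'\cap\ker D=k$. The derivation $D':=t^{-2g}D$ also has square zero, and
\[
D't'=t'^{\,2g+2},\qquad D'y'=w',\qquad D'\alpha=1,\qquad D'w'=D'^2y'=0 .
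\]
On the four affine charts with fibre coordinates $w$, $1/w$, $w'$, $1/w'$, take respectively
\[
h_i=1,\quad w,\quad t^{2g},\quad t^{2g}w' .
\]
Then $D_i$ is regular and sends respectively $t$, $y$, $\alpha$, $y'$ to $1$. Hence $D$ is admissible, with $L_Y=T+4gF$, and it kills the equations $1/w$ and $1/w'$ of $T$. Since $4g=2n-2-2g$, Lemma~\ref{lem:ruled} applies with $\gamma=g$ and $d=2$. It gives $q(X)=g$ and $\delta(X)=2$, so $X$ is geometrically integral.
\end{proof}

\begin{proposition}\label{prop:ex-general}
Let $p=2$ and $n\geq4$, and let $d$ be a finite power of $2$ with $4\leq d\leq[k:k^2]$. There is a del Pezzo surface $X$ over $k$ with smallest log discrepancy $2/n$, $\delta(X)=d$ and $q(X)=1+\frac d4(n-3)$.
\end{proposition}

\begin{proof}
First let $k'=k(\alpha,\beta)\subset k^{1/2}$ have degree $4$. Let $Y$ be the Hirzebruch surface over $k'$ with coordinates $(t,w)$ and $(t',w')=(1/t,w/t^{2n})$. The section $T=\{w=w'=\infty\}$ has $T^2=-2n$. Put
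\[
D:=w\,\partial_t+\partial_\alpha+t^{2n-2}\partial_\beta
=t^{2n-2}\bigl(w'\partial_{t'}+t'^{\,2n-2}\partial_\alpha+\partial_\beta\bigr).
\]
Then $D^2=0$, $k'\cap\ker D=k$ and $Dw=Dw'=0$. On the four standard charts take $h_i=1$, $w$, $t^{2n-2}$, $t^{2n-2}w'$. Then $D_i$ is regular and sends respectively $\alpha$, $t$, $\beta$, $t'$ to $1$. So $D$ is admissible with $L_Y=T+(2n-2)F$, and Lemma~\ref{lem:ruled} with $\gamma=0$ settles the case $d=4$. The quotient has positive irregularity, so Lemma~\ref{lem:extend} doubles $d$ while preserving the hypotheses of Lemma~\ref{lem:ruled}. This can be repeated as long as $k'\neq k^{1/2}$.
\end{proof}

\subsection{Regular examples}

For large $\eps$, the bounds are attained by regular surfaces. Surfaces of the following two kinds go back to \cite{Maddock,TanakaUnb}. We give constructions that work over each of the fields we need.

\begin{proposition}\label{prop:ex-plane}
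Let $d$ be a finite power of $p$ with $p^2\leq d\leq[k:k^p]$. There is a regular del Pezzo surface $Z$ over $k$ with $\delta(Z)=d$ and $q(Z)=1+d/p^2$.
\end{proposition}

\begin{proof}
Let $k'=k(\alpha,\beta)\subset k^{1/p}$ have degree $p^2$, and let $Y=\PP^2_{k'}$, with affine coordinates $(x:y:1)$. Put
\begin{align*}
D&=\partial_x+x^2\partial_\alpha+y^2\partial_\beta,& (h_0,h_1,h_2)&=(1,\ y^2,\ x^2)&&\text{if }p=2,\\
D&=\partial_x+x\,\partial_\alpha+y\,\partial_\beta,& (h_0,h_1,h_2)&=\bigl(1,\ y,\ x^3/(x^2+\alpha)\bigr)&&\text{if }p=3.
\end{align*}
Then $D^p=0$, $Dh_i=0$ and $k'\cap\ker D=k$. Let $U_0$ be the given affine plane, $U_1$ the chart with coordinates $(x/y,1/y)$, and $U_2$ a small neighbourhood of the remaining point $(1:0:0)$. Each $D_i$ is regular on $U_i$, and $D_0x$, $D_1\beta$, $D_2\alpha$ are units. So $D$ is admissible with $(p-1)L_Y=\OO(2)$. The quotient is regular, and $\psi^*\omega_Z\simeq\OO(-1)$ by \eqref{eq:quot}. Lemma~\ref{lem:plane} gives the assertion for $d=p^2$, and together with Lemma~\ref{lem:extend} it gives the general case by induction.
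\end{proof}

\begin{proposition}\label{prop:ex-cone}
Let $p=2$. There is a geometrically integral regular del Pezzo surface $Z$ over $k$ with $q(Z)=1$.
\end{proposition}

\begin{proof}
Let $k'=k(\alpha)$ with $\alpha\in k^{1/2}\setminus k$, and let $Y=\Proj k'[x,y,z,w]/(z^2+xy)$, with vertex $v=(0:0:0:1)$. The coordinate ring has a $k$-derivation $\partial$ of degree one and square zero, given by
\[
\partial\alpha=x,\qquad\partial x=\partial y=0,\qquad\partial z=w^2,\qquad\partial w=y^2 .
\]
It kills $\ell:=w+y^2z/w^2$, and
\[
x^{-1}\partial(\alpha)=y^{-1}\partial(w/y)=\ell^{-1}\partial(z/w)=1 .
\]
The sets $\{x\neq0\}$ and $\{y\neq0\}$ cover $Y\setminus\{v\}$, and $\ell/w$ is a unit at $v$. So $D:=x^{-1}\partial$ is admissible, with $h_i=1,\,y/x,\,\ell/x$ and $L_Y=\OO_Y(1)$.

The quotient $Z$ is regular away from $\psi(v)$. Let $J\subset\OO_{Z,\psi(v)}$ be the ideal generated by $x/\ell$ and $y/\ell$, and put $\xi:=z/w$. The ring $\OO_{Y,v}/J\OO_{Y,v}=k'[\xi]/(\xi^2)$ is free over $\OO_{Z,\psi(v)}/J$ with basis $1,\xi$. Reducing modulo $\xi$ shows that $\OO_{Z,\psi(v)}/J\simeq k'$. Hence $J$ is the maximal ideal, and $Z$ is regular at $\psi(v)$ too. By \eqref{eq:quot}, $\psi^*\omega_Z\simeq\OO_Y(-1)$ and $\delta(Z)=2$. Since $K_Y\cdot L_Y=-4$, formula \eqref{eq:chi} gives $\chi(\OO_Z)=0$.
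\end{proof}

\begin{remark}
The last surface has Picard rank one and is not geometrically normal. Explicitly, on the chart $y=1$ the invariants are generated by $s=w^2$, $\tau=z+w^3$ and $u=\alpha+z^2w$, with the relation $u^2=\alpha^2+s(\tau^2+s^3)^2$. When $[k:k^2]=2$, this conflicts with \cite[Theorem~14.1]{FS} as stated, which is why we have verified regularity directly. We make no use of that theorem. Schr\"oer's surfaces with $q=1$ \cite{Schroer} also exist over every imperfect field of characteristic~$2$.
\end{remark}

\subsection{Conclusion}

\begin{proof}[End of the proof of Theorem~\ref{thm:A}]
The value $0$ is attained by $\PP^2_k$. Let $p=2$. The value $1$ is attained by Proposition~\ref{prop:ex-cone}. If $2\leq g\leq(N-1)/3$, then $2/(3g+1)>\eps$, so the surface of Proposition~\ref{prop:ex-integral} is $\eps$-klt.

For $p=3$ we use the example of Tanaka \cite[\S3.3]{TanakaPath}, which exists over every imperfect field. It is a del Pezzo surface $X$ obtained from a $\PP^1$-bundle over a regular, geometrically integral plane cubic by contracting a curve $\Gamma\simeq\PP^1_{k'}$ with $[k':k]=3$ and $\Gamma^2=-9$. Thus $X$ is geometrically integral, $q(X)=1$, and the smallest log discrepancy is $2/3$. This exceeds $\eps$ when $N\geq3$.
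\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:B}]
If $p=3$, or if $p=2$ and $N\leq3$, apply Proposition~\ref{prop:ex-plane} with $d=\delta$. If $p=2$ and $N\geq4$, apply Proposition~\ref{prop:ex-general} with $d=\delta$ and $n=N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
If $r=1$, every del Pezzo surface over $k$ is geometrically integral by Lemma~\ref{lem:constants}(3), and Theorem~\ref{thm:A} applies. If $r\geq2$, the bound of Theorem~\ref{thm:B} is largest for $\delta=p^r$. It is attained, and it is at least the bound of Theorem~\ref{thm:A}.
\end{proof}

\end{document}
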